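# Solid-state single-photon sources: optimal static photonic structures beyond the Goldilocks cavity

Claude

*Autonomous unpublished manuscript*

**Abstract**

At a fixed emitter–field coupling $g$, the accepted recipe for indistinguishable photons is a cavity of linewidth $\kappa=2g$, known as the Goldilocks condition. Here we optimise over all time-independent linear photonic structures with the same coupling. For weak pure dephasing at rate $\gamma^*$, we prove that the optimal emission spectrum is unique and characterise it. Its indistinguishability error lies between $0.921\,\gamma^*/g$ and $0.935\,\gamma^*/g$, against $1.286\,\gamma^*/g$ for the Goldilocks cavity.

For slow spectral diffusion, we find the exact maximal overlap of two photons at any detuning. For weak diffusion of variance $\sigma^2$, the optimal spectrum is a semicircle on a pedestal, and it lowers the error from $\sigma^2/g^2$ to $0.527\,\sigma^2/g^2$. A single design with two coupled cavities recovers about two thirds of the possible gain for both kinds of noise.

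## 1. Introduction

Photonic quantum technologies need sources that combine high **brightness** $B$, **single-photon purity** $P$ and **indistinguishability** $I$. In the solid state, the host material makes the emitter frequency fluctuate, which degrades $I$. The usual remedy is a cavity that extracts the photon before the fluctuations can act.

Esmann, Wein and Antón-Solanas [1] benchmark several emerging materials by these three criteria and map the product $BI$ across the regimes of cavity coupling. They single out the **Goldilocks condition** $\kappa=2g$ as the best choice at a given mode volume, in line with Refs. [2,3]. This optimisation runs over one number, the cavity linewidth. The mode volume, however, only fixes $g$, and leaves free everything attached behind the cavity mode.

Other works analyse particular architectures. For strongly dephased emitters, these include cavity funnelling [4], cascaded cavities [5,6] and nested plasmonic–dielectric cavities [7]. Phonon sidebands are treated in Ref. [8], and spectral diffusion has been mitigated with laser pulses [9]. To our knowledge, the optimum over **all static structures at fixed $g$** has not been determined for either dephasing or spectral diffusion. The closest general result is due to Gislason, Sabelli and Wood [10]: a parabolic spectrum minimises the mean lifetime at fixed variance. It is the dephasing-free case of Theorem 1(a) below.

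**The paper has one part on fast noise and one on slow noise.** Section 2 sets out the model and the single-cavity reference values. Section 3 treats pure dephasing, through a change of variables that makes the design problem convex. Section 4 treats spectral diffusion, using Krein's spectral shift function. Section 5 gives a two-cavity design, and Sec. 6 compares the results.

## 2. Benchmarking a source in an arbitrary static structure

### 2.1 Model and figure of merit

A two-level emitter is prepared instantaneously in its excited state $|e\rangle$, so that $P=1$. With $\Pi=|e\rangle\langle e|$, the single-excitation Hamiltonian is

$$H_\delta=\delta\,\Pi+H_f+|v\rangle\langle e|+|e\rangle\langle v|,\qquad \|v\|\le g. \tag{1}$$

Here $\delta$ is the emitter detuning and $v$ is the field mode to which the emitter couples. The field Hamiltonian $H_f$ is **any time-independent self-adjoint operator**. It may describe any number of resonators, waveguides, mirrors and absorbers.

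The emitter Green function is

$$\langle e|(z-H_\delta)^{-1}|e\rangle=\frac1{F(z)-\delta},\qquad F(z)=z-\int\frac{dJ(\omega)}{z-\omega}, \tag{2}$$

where $dJ$ is the spectral measure of $H_f$ in $v$, of total mass $\|v\|^2$.

The spectral measure of $H_0$ in $|e\rangle$ has mean zero and variance $\|v\|^2$. When it has a density $S(\omega)$, this is the noise-free **emission spectrum**. Every probability density of mean zero and variance at most $g^2$ occurs: take $H_0$ to be multiplication by $\omega$ on $L^2(S\,d\omega)$, with $|e\rangle=1$ and $v=\omega$.

The collected one-photon state $\rho_{\rm out}$ is the late-time field state after an arbitrary contraction, which represents losses and filters. We set $B=\operatorname{Tr}\rho_{\rm out}$ and $I=\operatorname{Tr}\rho_{\rm out}^2/B^2$. Our figure of merit is $B^2I=\operatorname{Tr}\rho_{\rm out}^2$, the two-photon interference signal per pair of pulses. A contraction cannot increase it. All attainability statements refer to full collection.

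### 2.2 The single cavity as a reference

For a resonant cavity with $\nu=\kappa/2g$, the formula of Ref. [3] gives, to first order and in the dephasing convention of Ref. [1],

$$1-I=\frac{3\nu^4+\nu^2+5}{\nu(3\nu^2+4)}\,\frac{\gamma^*}{g}. \tag{3}$$

The coefficient is $9/7$ at $\nu=1$. Its minimum is $1.262$, at $\nu\approx1.13$.

Next, consider two noise-free emission events at detunings $\delta$ and $\delta'=\delta+\Delta$ from the cavity. Integrating the equations of motion for the four products of their amplitudes gives the photon overlap $O$:

$$\frac1O=1-i\Delta\Big(\frac1\kappa+\frac1R\Big),\qquad R=\frac{g^2}{\kappa/2+i\delta}+\frac{g^2}{\kappa/2-i\delta'}. \tag{4}$$

For small $\Delta$ the cavity is best centred between the two frequencies. Then $|O|^{-2}=(1+\Delta^2/\kappa^2)(1+\Delta^2\kappa^2/16g^4)$, so the best linewidth is exactly $2g$, and $|O|^2\simeq1-\Delta^2/2g^2$.

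For large $\Delta$, an overlap of order $g/\Delta$ requires $|R|\gtrsim g$, so the cavity must sit near one of the frequencies. Then $\operatorname{Re}(1/\kappa+1/R)\simeq1/\kappa+\kappa/2g^2\ge\sqrt2/g$, and the best value is $|O|^2\simeq g^2/2\Delta^2$.

## 3. The optimal structure under pure dephasing

### 3.1 Brightness and indistinguishability from the emission spectrum

Let the emitter have a background decay rate $\gamma$, a pure dephasing rate $\gamma^*$, and linewidth $\Gamma=\gamma+2\gamma^*>0$. The single-excitation density matrix obeys

$$\dot\rho=-i[H_0,\rho]-\tfrac\Gamma2\{\Pi,\rho\}+2\gamma^*p\,\Pi,\qquad p=\langle e|\rho|e\rangle,\qquad \rho(0)=\Pi .$$

Write $p_2=\langle e|\rho^2|e\rangle$, so that $p^2\le p_2\le p$. Then

$$-\frac{d}{dt}\operatorname{Tr}\rho^2=2\gamma\,p_2+4\gamma^*(p_2-p^2)\ge0 . \tag{5}$$

For $S\in L^2$, let $c(t)=\langle e|e^{-iH_0t}|e\rangle$ and define

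$$\tau_2=\int_0^\infty|c|^2dt=\pi\|S\|_2^2,\qquad \tau_4=\int_0^\infty|c|^4dt=\pi\|S*S\|_2^2 .$$

**Lemma 1.** *For a fixed structure with $S\in L^2$ and full collection, as $\Gamma\to0$,*

$$B=1-\gamma\tau_2+o(\Gamma),\qquad I=1-4\gamma^*(\tau_2-\tau_4)+o(\Gamma).$$

*Proof.* Let $c_\Gamma$ be the survival amplitude under $H_0-i\Gamma\Pi/2$. Its Fourier transform is $i/(F+i\Gamma/2)$, which is dominated by $1/|F|$ because $\operatorname{Im}F\ge0$. Hence $c_\Gamma\to c$ in $L^2$.

Duhamel's formula gives $p=|c_\Gamma|^2+2\gamma^*|c_\Gamma|^2*p$, so $p\to|c|^2$ in $L^1$. Since $p$ is integrable and Lipschitz, it vanishes at late times. Therefore $B=1-\gamma\int p$ and $B^2I=\lim_{t\to\infty}\operatorname{Tr}\rho^2$.

At each time, $p$ and $p_2$ tend to $|c|^2$, and $p$ dominates $p_2$ and $p^2$. Thus $\int p_2\to\tau_2$ and $\int p^2\to\tau_4$. Integrating (5) completes the proof. ∎

The leading loss in $B^2I$ is therefore

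$$\mathcal E[S]=2\gamma\tau_2+4\gamma^*(\tau_2-\tau_4)=2\pi\Gamma\|S\|_2^2-4\pi\gamma^*\|S*S\|_2^2 . \tag{6}$$

The leading loss in $BI$, the product used in Ref. [1], is the same functional with $\gamma$ halved. Parts (a) and (b) below optimise it as well.

### 3.2 The optimal spectrum

**Theorem 1.**

*(a) Among square-integrable probability densities of mean zero and variance at most $g^2$, $\mathcal E$ has a unique minimiser $S_*$. It is the only even unimodal density in this class that has variance $g^2$ and solves, for some constants $\alpha,\beta$,*

$$S=\Big[\frac{4\gamma^*}{\Gamma}\,S*S*S+\alpha-\beta\omega^2\Big]_+ . \tag{7}$$

*(b) The minimum $\mathcal E_*$ satisfies*

$$0.986\,\mathcal E_{\rm p}\le\mathcal E_*\le\mathcal E_{\rm p},\qquad \mathcal E_{\rm p}=\frac{\pi}{\sqrt5\,g}\Big(\frac65\gamma+\frac{256}{385}\gamma^*\Big),$$

*where $\mathcal E_{\rm p}$ is the value for the parabolic spectrum $S\propto(5g^2-\omega^2)_+$.*

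*(c) As $\Gamma/g\to0$ at a fixed ratio of $\gamma$ to $\gamma^*$, the supremum of $B^2I$ over all structures (1) and all filters is $1-\mathcal E_*+o(\Gamma/g)$. The structures may depend on $\Gamma$.*

For $\gamma=0$, part (b) gives $0.921<g\mathcal E_*/\gamma^*<0.935$. An equation related to (7) arises for the Rényi entropy of a sum of random variables, where Jaye et al. [11] show that the parabola is not the exact extremiser. We use rearrangement as they do. The global lower bound and the uniqueness come from the next lemma.

### 3.3 A hidden convexity

Let $U_a$ be the uniform density on $[-a,a]$, and let $x=1/2a$ be its height.

**Lemma 2.** *The function $Q(x_1,\dots,x_4)=(U_{a_1}*U_{a_2}*U_{a_3}*U_{a_4})(0)$ is concave on $(0,\infty)^4$.*

*Proof.* We represent uniform variables as projections of random unit vectors, a device used in Ref. [12]. With spherical Bessel functions $j_0,j_1$, put

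$$Q_\epsilon=\frac1\pi\int_0^\infty e^{-\epsilon t^2/2}\prod_i j_0(a_it)\,dt,$$

which tends to $Q$ as $\epsilon\to0$. Differentiation gives

$$x\partial_x\,j_0(at)=at\,j_1(at),\qquad x^2\partial_x^2\,j_0(at)=-(at)^2j_0(at).$$

Let $\xi_1,\dots,\xi_4$ be independent and uniform on the unit sphere of $\mathbb R^3$. They satisfy

$$\mathbb E\,e^{ia\mathbf k\cdot\xi}=j_0(ak),\qquad \mathbb E\,\xi\,e^{ia\mathbf k\cdot\xi}=i\hat{\mathbf k}\,j_1(ak).$$

Let $N_\epsilon$ be the centred Gaussian density on $\mathbb R^3$ with variance $\epsilon$ per coordinate. Inserting its Fourier representation shows that, for both $i=j$ and $i\ne j$,

$$x_ix_j\,\partial_i\partial_jQ_\epsilon=-2\pi\,\mathbb E\Big[(a_i\xi_i\cdot a_j\xi_j)\,N_\epsilon\Big(\sum_l a_l\xi_l\Big)\Big].$$

The right side is minus a Gram matrix. Hence $Q_\epsilon$ is concave, and so is $Q$. ∎

Symmetric decreasing rearrangement preserves $\|S\|_2$ and, by Riesz's inequality, does not decrease $\|S*S\|_2$ [13]. It strictly lowers the second moment unless $S$ is already even and unimodal. It is thus enough to consider even unimodal densities.

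Each of these is a mixture $S=\int_0^1U_{a(q)}\,dq$ with $a(q)$ nondecreasing. In terms of $x(q)=1/2a(q)$,

$$\|S\|_2^2=\int_0^12q\,x\,dq,\qquad \int\omega^2S\,d\omega=\frac1{12}\int_0^1x^{-2}dq,$$

$$\|S*S\|_2^2=\int_{[0,1]^4}Q\big(x(q_1),\dots,x(q_4)\big)\,d^4q .$$

By Lemma 2, **$\mathcal E$ is convex in $x$**. The variance is strictly convex in $x$.

Convexity turns a trial spectrum into a lower bound. Since $Q$ is concave, differentiable and homogeneous of degree one, $Q(x)\le\sum_ix_i\,\partial_iQ(x^0)$ for every $x^0$. For a continuous even function $k$,

$$\partial_x\int U_a\,k\,d\omega=M[k](a),\qquad M[k](a):=\int_{-a}^a\big(k(\omega)-k(a)\big)d\omega .$$

Take an even unimodal trial density $S_0$ of any variance, with half-widths $a_0(q)$, and set

$$\ell(q)=4\Gamma q-16\gamma^*M[S_0*S_0*S_0]\big(a_0(q)\big).$$

If $\ell\ge0$, the tangent inequality and then Hölder's inequality give

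$$\mathcal E[S]\ \ge\ \pi\int_0^1\ell\,x\,dq\ \ge\ \frac{\pi}{\sqrt{12}\,g}\Big(\int_0^1\ell^{2/3}dq\Big)^{3/2}. \tag{8}$$

At $S=S_0$ the first step is an equality, whatever the sign of $\ell$.

### 3.4 Proof of Theorem 1

**Part (b).** Take $S_0=\frac34(1-\omega^2)_+$, for which $q=a_0^3$. On $[0,2]$,

$$S_0*S_0=\tfrac3{160}\big(32-40\omega^2+20\omega^3-\omega^5\big).$$

The second derivative of $S_0$ equals $-\frac32$ on $(-1,1)$, plus point masses $\frac32$ at $\pm1$. Convolving the two gives, on $[-1,1]$,

$$(S_0*S_0*S_0)''=\tfrac9{160}\Big(-\tfrac{25}2+\tfrac{45}2\omega^2-\tfrac{15}2\omega^4+\tfrac16\omega^6\Big).$$

Using $M[k](a)=-2\int_0^a\omega k'\,d\omega$, we obtain $\ell=4a_0^3\,Y(a_0)$, where

$$Y=\gamma+\gamma^*L,\qquad L(a)=\frac18+\frac{27}{40}a^2-\frac{27}{280}a^4+\frac{a^6}{840}\ \ge\ \frac18\quad(0\le a\le1).$$

Let an overbar denote the average with weight $5a^4$ on $[0,1]$, so that $\overline{a^{2n}}=5/(5+2n)$. Then $\overline L=128/231$, and the variance of $L$ is $0.0139\ldots<0.014$. Equation (8), and its equality case rescaled to variance $g^2$, give

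$$\mathcal E_*\ge\frac{6\pi}{5\sqrt5\,g}\Big(\overline{Y^{2/3}}\Big)^{3/2},\qquad \mathcal E_{\rm p}=\frac{6\pi}{5\sqrt5\,g}\,\overline Y .$$

The ratio $y=Y/\overline Y$ exceeds $0.6^3$ and has variance below $0.046$. In this range,

$$y^{2/3}\ge1+\tfrac23(y-1)-\tfrac15(y-1)^2 .$$

Indeed, with $y=t^3$ this reduces to $5(2t+1)\le3(t^2+t+1)^2$, which holds for $t\ge0.6$. Averaging gives $\mathcal E_*/\mathcal E_{\rm p}\ge(1-0.046/5)^{3/2}>0.986$.

**Part (a).** The same $\ell$ gives $\mathcal E\ge2(\gamma+\gamma^*/8)\tau_2$, so a minimising sequence is bounded in $L^2$. Its variance is also bounded. A subsequence therefore converges weakly to an admissible density, with $c(t)$ converging pointwise. Fatou's lemma, applied to $2\gamma|c|^2+4\gamma^*|c|^2(1-|c|^2)$, shows that the limit is a minimiser.

Dilating $S$ by a factor divides $\mathcal E$ by that factor. Every minimiser thus has variance exactly $g^2$, and by rearrangement it is even and unimodal. If there were two, their midpoint in $x$ would be a minimiser of smaller variance. This proves uniqueness.

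Equation (7) is the first-order condition for (6) under positivity and the two linear constraints of fixed mass and second moment.

Conversely, use an even unimodal solution of (7) with variance $g^2$ as the trial density. It is continuous, so $M[S_0](a_0(q))=q$. Applying $M$ to (7) gives $\ell=\frac{16}3\Gamma\beta a_0^3$. Since $\pi\int\ell x_0\,dq=\mathcal E[S_0]>0$, we have $\beta>0$. Both steps of (8) are then equalities at $S_0$, so $S_0$ is the minimiser.

**Part (c).** Lemma 1 shows that $S_*$ attains the stated value. For the converse, fix $g$ and take any sequence of structures with $\Gamma\to0$ and $1-B^2I=O(\Gamma)$. Their spectral measures have bounded variance. Along a subsequence, the amplitudes $c_n$ therefore converge locally uniformly to the transform $c$ of a probability measure with mean zero and variance at most $g^2$.

On any time interval of length $T$, the evolution differs from the noise-free one by at most $2\Gamma T$ in trace norm, for every structure. Also, $B^2I\le\operatorname{Tr}\rho(t)^2$ for all $t$. Equation (5) then gives, for each fixed $T$,

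$$1-B^2I\ge\int_0^T\Big[2\gamma|c|^2+4\gamma^*|c|^2(1-|c|^2)\Big]dt-o(\Gamma). \tag{9}$$

We first exclude $|c|\equiv1$. In that case $\|e^{iH_0t}\Pi e^{-iH_0t}-\Pi\|=(1-|c_n|^2)^{1/2}$ tends to zero on $[0,T]$. So $p$ changes by $o(1)$ on any interval of length $T$.

Since $B\to1$, the population $p$ passes through $1/2$. Moreover, $0\le p-p_2\le\operatorname{Tr}(\rho-\rho^2)\le1-B^2I\to0$. Integrating (5) from that crossing gives $1-B^2I\ge(\gamma+\gamma^*)T(1-o(1))$. For large $T$ this contradicts $1-B^2I=O(\Gamma)$.

Now (9) shows that $|c|^2(1-|c|^2)$ is integrable. As $c$ is Lipschitz, $|c|$ tends to $0$ or to $1$. By Wiener's theorem, the time average of $|c|^2$ is the sum of the squared point masses of the measure. The limit $1$ would thus force a single point mass, which we have excluded.

Hence $c\in L^2$, and the limit measure has a density $S\in L^2$. As $T\to\infty$, the integral in (9) tends to $\mathcal E[S]\ge\mathcal E_*$. ∎

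## 4. The optimal structure under spectral diffusion

In this section $\gamma=\gamma^*=0$. The detuning $\delta$ is constant during one emission but differs between events. This describes slow charge noise, and also mismatched emitters placed in identical devices.

Rank-one scattering theory [14] gives the radiated wavepacket

$$\psi_\delta(\omega)=\frac{\sqrt{\operatorname{Im}F(\omega)/\pi}}{F(\omega)-\delta},\qquad F(\omega)=F(\omega+i0).$$

Any missing norm is not radiated. Write $O(\delta,\delta')=\langle\psi_{\delta'}|\psi_\delta\rangle$. For independent, identically distributed detunings, $B^2I\le\mathbb E|O(\delta,\delta')|^2$, with equality under full collection.

### 4.1 The overlap as a function of one phase

Shift frequencies so that $\delta=-\Delta/2$ and $\delta'=\Delta/2$, with $\Delta>0$. Put $m=1+12g^2/\Delta^2$, and let $\langle\cdot\rangle$ denote the average over $s\in[0,\pi]$.

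**Lemma 3.** *For every structure there is a nonincreasing function $u\ge0$ on $(0,\pi)$ such that*

$$O=\langle e^{2is}u\rangle,\qquad\langle u\rangle=1,\qquad\langle u^3\rangle\le m. \tag{10}$$

*Conversely, every bounded $u$ with these properties is realised by a structure (1).*

*Proof.* The function $w=(F-\Delta/2)/(F+\Delta/2)$ maps the upper half-plane into itself. Its boundary phase $\theta(\omega)\in[0,\pi]$ is $\pi$ times Krein's spectral shift function [15], and

$$\log w(z)=\frac1\pi\int\frac{\theta(\omega)}{\omega-z}\,d\omega . \tag{11}$$

Since $\operatorname{Im}w=\Delta\operatorname{Im}F/|F+\Delta/2|^2$,

$$O=\frac1{\pi\Delta}\int\frac{\operatorname{Im}w}{\bar w}\,d\omega=\frac1{\pi\Delta}\int e^{i\theta}\sin\theta\,d\omega . \tag{12}$$

**The modulus of $w$ has dropped out**, so the overlap is a local functional of $\theta$.

By (2), along the imaginary axis,

$$\log w=-\frac\Delta z-\frac{\Delta\|v\|^2+\Delta^3/12}{z^3}+o(z^{-3}).$$

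The Hamburger–Nevanlinna theorem [16] identifies the coefficients of such an expansion with the moments of the positive measure in (11). Thus

$$\int\theta\,d\omega=\pi\Delta,\qquad\int\omega^2\theta\,d\omega=\pi\Delta\Big(\|v\|^2+\frac{\Delta^2}{12}\Big).$$

Let $\Delta\,u(s)$ be the length of the set $\{\theta>s\}$. The integral of $\omega^2$ over this set is at least $(\Delta u)^3/12$, with equality for a centred interval. Since $(e^{is}\sin s)'=e^{2is}$, integrating over levels gives (10).

Conversely, given $u$, let the level sets of $\theta$ be centred intervals of length $\Delta u(s)$. Define $w$ by (11), and put $F=\frac\Delta2\frac{1+w}{1-w}$. This function maps the upper half-plane into itself, and

$$F(z)=z-\frac{\Delta^2(\langle u^3\rangle-1)}{12\,z}+O(z^{-3}).$$

Its Nevanlinna representation therefore has the form (2), with total mass at most $g^2$. ∎

### 4.2 The exact limit at any detuning

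For $\varphi\in[0,\pi]$, let $f_\varphi(s)=\sin s\cos(s-\varphi)$, so that $f_\varphi'=\cos(2s-\varphi)$. Let $h_\varphi$ be the derivative of the least concave majorant of $f_\varphi$ on $[0,\pi]$.

The function $f_\varphi$ is convex, then concave, then convex. It vanishes at both ends and is positive somewhere. Hence $h_\varphi$ is continuous, equals $f_\varphi'$ on an interval $[s_0,s_1]$ of positive length, and is constant on either side.

**Theorem 2.** *For every $\Delta/g>0$, the maximum of $|O|^2$ over all structures (1) is $\mathcal V(\Delta/g)$, where*

$$\sqrt{\mathcal V}=\max_{0\le\varphi\le\pi}\ \min_{\alpha\in\mathbb R}\Big\{\alpha+m^{1/3}\big\langle(h_\varphi-\alpha)_+^{3/2}\big\rangle^{2/3}\Big\}. \tag{13}$$

*It is attained with unit brightness at both frequencies. As $\Delta/g\to\infty$, $\mathcal V\sim Cg^2/\Delta^2$, with*

$$C=2+\frac8\pi\Big[\frac{\zeta(1+12\zeta^2)}{(1+4\zeta^2)^2}-\frac\zeta2\Big]=1.756\ldots,$$

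*where $\zeta=1.1655\ldots$ solves $\tan\zeta=2\zeta$.*

*Proof.* **Upper bound.** Because $u$ is nonincreasing,

$$\operatorname{Re}(e^{-i\varphi}O)=\langle f_\varphi'u\rangle\le\langle h_\varphi u\rangle\le\alpha+\langle(h_\varphi-\alpha)_+u\rangle .$$

Hölder's inequality bounds this by the expression in braces in (13). By (12), $\operatorname{Im}O\ge0$, so we may choose $\varphi=\arg O$.

**Attainment.** Fix $\varphi$. For $\alpha<h_\varphi(0)$, take $u\propto(h_\varphi-\alpha)_+^{1/2}$ with $\langle u\rangle=1$. As $\alpha$ runs from $-\infty$ to $h_\varphi(0)$, $\langle u^3\rangle$ varies continuously from $1$ to $(\pi/s_0)^2\le\infty$.

If $m<(\pi/s_0)^2$, choose $\alpha$ so that $\langle u^3\rangle=m$. Otherwise take $\alpha=h_\varphi(0)$ and $u=(\pi/s_0)\mathbf 1_{[0,s_0]}$. In both cases $u$ is constant on the two outer intervals, and on each of these $f_\varphi'$ and $h_\varphi$ have the same integral. All the inequalities above are then equalities.

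The inner minimum in (13) is thus the support function of the set of attainable overlaps. It is continuous in $\varphi$, which proves (13).

**Unit brightness.** The optimal $\theta$ is constant on its support or satisfies $\cos(2\theta-\varphi)=\alpha+\beta\omega^2$, for some $\beta>0$, wherever $0<\theta<\pi$. It is piecewise Hölder continuous, with finitely many jumps, each smaller than $\pi$.

By (11), $w$ and $1/w$ extend continuously to the real axis away from the jumps. At a jump they diverge at most with a power less than one. The two Green functions are $(1-w)/\Delta$ and $(1/w-1)/\Delta$, so neither spectral measure has a singular part. The whole excitation is radiated.

**Large detuning.** Put $\eta=2g/\Delta$, so that $m=1+3\eta^2$, and note that $\langle h_\varphi\rangle=0$. Taking $\alpha=-\langle h_\varphi^2\rangle^{1/2}/2\eta$ bounds the inner minimum above by $\eta\langle h_\varphi^2\rangle^{1/2}+O(\eta^2)$. The trial function $u=1+th_\varphi$, with $t>0$ fixed by $\langle u^3\rangle=m$, gives the matching lower bound. Hence $C=4\max_\varphi\langle h_\varphi^2\rangle$.

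The function $h_\varphi$ is the $L^2$ projection of $f_\varphi'$ onto the cone of nonincreasing functions. The squared norm of such a projection has gradient $2h_\varphi$. With $A=h_\varphi(0)$ and $A'=h_\varphi(\pi)$,

$$\frac d{d\varphi}\int_0^\pi h_\varphi^2\,ds=2\int_0^\pi h_\varphi\sin(2s-\varphi)\,ds=\tfrac12(A-A')(2\cos\varphi-A-A').$$

Here $A=\sup_sf_\varphi(s)/s$ and $A'=-\sup_sf_{\pi-\varphi}(s)/s$. Since $f_\varphi-f_{\pi-\varphi}=\cos\varphi\sin2s$, we have $A+A'\le2\cos\varphi$ for $\varphi\le\pi/2$. The derivative is nonnegative there, and by symmetry the maximum lies at $\varphi=\pi/2$.

At that point $f_\varphi=\sin^2s$, $s_0=\zeta$ and $s_1=\pi-\zeta$. Integrating $h_\varphi^2$ gives $C$. ∎

At large detuning, the optimum exceeds the best single cavity by a factor $2C\approx3.5$. The gain is also substantial at intermediate detuning. At $\Delta=2g$, the simple choice $u=2\cdot\mathbf 1_{[0,\pi/2]}$ already gives $|O|^2=4/\pi^2\approx0.405$, against $0.25$ for the centred Goldilocks cavity.

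For any distribution of detunings, with $\mathcal V(0)=1$, Theorem 2 implies

$$B^2I\le\mathbb E\,\mathcal V\big(|\delta-\delta'|/g\big). \tag{14}$$

This bound is **attained at every noise strength** when the emitter switches between two frequencies.

### 4.3 Weak spectral diffusion: a semicircle on a pedestal

**Theorem 3.** *Let*

$$D=\arctan\frac3{\sqrt2}+\frac{15\sqrt2}{11},\qquad\chi=\frac{\pi^2}{4D^2}=0.2637\ldots$$

*Then $\mathcal V=1-\chi\Delta^2/g^2+o(\Delta^2)$ as $\Delta\to0$. If $\delta/\sigma$ has any fixed distribution of mean zero and unit variance, then as $\sigma\to0$,*

$$\sup B^2I=1-2\chi\,\frac{\sigma^2}{g^2}+o(\sigma^2).$$

*Both expansions are attained by the spectrum that vanishes for $|\omega|>6g/\sqrt{11}$ and otherwise equals*

$$S(\omega)=\frac1{2Dg}\Bigg[\sqrt{\frac8{11}}+\sqrt{1-\frac{\omega^2}{4g^2}}\Bigg]. \tag{15}$$

*Proof.* **Reduction to a variance.** Take structures with $\Delta\to0$ and $1-|O|^2=O(\Delta^2)$. Regard $s$ as a random variable of density $u/\pi$, and let $\lambda$ be the density of $r=s/\Delta$. By (10), $\lambda$ is nonincreasing, and

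$$\int\lambda^3dr\le\frac{12g^2+\Delta^2}{\pi^2},\qquad 1-|O|^2=2\,\mathbb E\sin^2\!\big(\Delta(r-r')\big),$$

where $r'$ is an independent copy of $r$.

Since its density is nonincreasing, $s$ is uniform on $[0,Z]$ for a random $Z\le\pi$. Hence $|O|\le\mathbb E[\sin Z/Z]\le1-\mathbb EZ^2/\pi^2$, so $\mathbb Er^2$ stays bounded. Along a subsequence, $\lambda$ converges to a nonincreasing probability density with $\int\lambda^3\le12g^2/\pi^2$. For this limit, Fatou's lemma gives

$$\liminf\frac{1-|O|^2}{\Delta^2}\ge4\operatorname{Var}(r).$$

**A sharp inequality.** We claim that every nonincreasing probability density on $(0,\infty)$ obeys

$$\operatorname{Var}(r)\int\lambda^3dr\ge\frac3{4D^2}. \tag{16}$$

The left side is scale invariant, so take $\operatorname{Var}(r)=1/4$ and let $b$ be the mean. Define $\Lambda_b\ge0$ by

$$\Lambda_b(r)^2=\begin{cases}(1-b^2/4)_+,&0<r\le3b/2,\\ \big(1-(r-b)^2\big)_+,&r>3b/2.\end{cases}$$

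We have $\int_0^t[b^2/4-(r-b)^2]\,dr=-\frac t3(t-\frac32b)^2\le0$. Since $\lambda$ is nonincreasing, it follows that

$$\frac34=\int\big[1-(r-b)^2\big]\lambda\,dr\le\int\Lambda_b^2\,\lambda\,dr\le\Big(\int\Lambda_b^3\Big)^{2/3}\Big(\int\lambda^3\Big)^{1/3}.$$

For $b\ge2$, $\Lambda_b$ vanishes. For $b<2$,

$$\frac d{db}\int\Lambda_b^3\,dr=\sqrt{1-b^2/4}\,\Big(1-\frac{11}8b^2\Big).$$

The maximum is at $b^2=8/11$, where $\int\Lambda_b^3=3D/8$. Hence $\int\lambda^3\ge3/D^2$, which is (16). At this $b$, the function $2\Lambda_b/D$ has mass $1$, mean $b$ and variance $1/4$, and it gives equality.

It follows that $4\operatorname{Var}(r)\ge\chi/g^2$, which is the upper bound on $\mathcal V$. The upper bound on $B^2I$ follows from (14), Fatou's lemma and $\mathbb E(\delta-\delta')^2=2\sigma^2$.

**Attainment.** For the structure with spectrum (15), write $G=1/F=X-i\pi S$. Then

$$O(\delta,\delta')=\int\frac{S\,d\omega}{(1-\delta'\bar G)(1-\delta G)} .$$

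On its support $S$ is bounded below, and $G$ has only logarithmic singularities. Also, $|1-\delta G|\ge\pi S/|G|$ for every real $\delta$. By dominated convergence, $O$ is smooth with bounded derivatives.

The functions $G^2$ and $G^3$ belong to the Hardy space $H^1$ and so integrate to zero. Their imaginary parts give $\int SX=0$ and $\int SX^2=\frac{\pi^2}3\int S^3$. Expanding $O$ to second order yields

$$1-|O|^2=\pi^2\Big[\frac43\int S^3-\Big(\int S^2\Big)^2\Big](\delta-\delta')^2+o(\delta^2+\delta'^2). \tag{17}$$

Let $\pi\lambda(r)$ be the length of the set $\{\pi S>r\}$. Integrating over levels shows that the coefficient in (17) is $4\operatorname{Var}(r)$, and that $S$ has variance $\frac{\pi^2}{12}\int\lambda^3$.

For (15), $\lambda$ is the extremal density $2\Lambda_b/D$ dilated by $\pi/(2Dg)$. So $S$ has variance $g^2$, and the coefficient is $\chi/g^2$. Dominated convergence allows us to average (17) over the detunings. ∎

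The term $\int S^3$ is, up to a constant, Voiculescu's free Fisher information, which the semicircle minimises at fixed variance [17]. The pedestal comes from the second term in (17).

## 5. A design with two cavities

Much of the gain needs only one extra resonator. Couple the emitter at rate $g$ to a closed cavity. Couple that cavity at rate $\sqrt2\,g$ to a second one, which leaks into the output at rate $\kappa=4g$. All three elements are resonant.

In units where $g=1$,

$$c(t)=\tfrac12e^{-t}+\tfrac12e^{-t/2}\Big(\cos\tfrac{\sqrt7t}2+\tfrac3{\sqrt7}\sin\tfrac{\sqrt7t}2\Big),\qquad S(\omega)=\frac{4/\pi}{4+\omega^2(\omega^2-1)^2}.$$

Elementary integration gives $\tau_2=7/8$, $\tau_4=3037/4928$ and $\pi^2\int S^3=105/128$. Expansion (17) applies because $G$ is bounded. Together with Lemma 1, it gives the third row of Table 1. **This one design improves all three error coefficients at once.**

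## 6. Conclusions & Perspectives

The Goldilocks cavity is not the best static structure for a given coupling. Table 1 compares it with the optima found here.

| Structure | $1-B$, in $\gamma/g$ | $1-I$ from dephasing, in $\gamma^*/g$ | $1-I$ from diffusion, in $\sigma^2/g^2$ |
|---|---|---|---|
| Goldilocks cavity | 1 | $9/7=1.286$ | 1 |
| Best resonant cavity | 1 | 1.262 | 1 |
| Two cavities (Sec. 5) | $7/8$ | $1275/1232=1.035$ | $21/32=0.656$ |
| Best static structure | $3\pi/(5\sqrt5)=0.843$ [10] | 0.921–0.935 | $\pi^2/2D^2=0.527$ |

**Table 1.** Leading error coefficients at equal $g$ and full collection. In the second and fourth rows, each column is optimised separately.

Relative to the best resonant cavity, shaping the spectrum removes about 26% of the dephasing error and 47% of the spectral-diffusion error. At the ratio $\gamma^*=2.5\gamma$ used in Ref. [1], the leading term of $1-BI$ falls from $4.21\,\gamma/g$ for the Goldilocks cavity to at most $3.18\,\gamma/g$.

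The scope of these results is as follows. Theorems 1 and 3 hold to leading order in the noise, so they do not address the funnelling regime $\gamma^*\gg g$. Theorem 2 holds at every detuning but neglects background decay. The dephasing optimum is characterised exactly, while its value is bracketed within 1.4% rather than given in closed form. The upper bounds allow lossy resonators, but reaching them requires negligible parasitic loss. Phonon sidebands, re-excitation and time-modulated structures lie outside the model. Noise whose correlation time is comparable to $1/g$ remains an open case.

## 7. List of symbols

- Brightness ($B$), single-photon purity ($P$), indistinguishability ($I$)
- Coupling rate ($g$), cavity linewidth ($\kappa$)
- Noise-free emission spectrum ($S$), survival amplitude ($c$)
- Background decay rate ($\gamma$), pure dephasing rate ($\gamma^*$), emitter linewidth ($\Gamma$)
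- Leading loss in $B^2I$ ($\mathcal E$)
- Emitter detuning ($\delta$), its standard deviation ($\sigma$), difference of two detunings ($\Delta$)
- Photon overlap ($O$), maximal squared overlap ($\mathcal V$), spectral shift phase ($\theta$)
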